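\documentclass[oneside,reqno]{amsart}
\usepackage[totalheight=22.5 true cm, totalwidth=16 true cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Gl}{\operatorname{GL}}
\newcommand{\Gal}{\operatorname{Gal}}

\title{Periodic Points for Expansive Actions on Compact Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the density of periodic points for expansive actions by automorphisms of compact groups that need not be abelian. Among the finitely generated groups that are elementary amenable or linear, we determine the acting groups for which density always holds: they are the virtually nilpotent groups. For actions on profinite groups they are the virtually polycyclic groups. We also give applications to group shifts and cellular automata.
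\end{abstract}

\maketitle

\section{Introduction}

One of the first questions to ask about a dynamical system of algebraic origin is whether its periodic points are dense. (See \cite{Sch95} for background.) Here a group $\Gamma$ acts by continuous automorphisms on a compact group $X$, and a point is \emph{periodic} if its orbit is finite. Some hypothesis is needed, as an inner automorphism of infinite order shows. The usual one is that the action is \emph{expansive}, i.e., some neighborhood of $1\in X$ contains no orbit other than $\{1\}$. Hyperbolic toral automorphisms are expansive. So are \emph{group shifts}, i.e., closed shift-invariant subgroups of $G^\Gamma$ for a finite group $G$, whose structure for $\Gamma=\ZZ$ was determined in \cite{Kit87}. The central result on the question is due to Bruce Kitchens and Klaus Schmidt.

\begin{theo}[{\cite[Cor. 7.4]{KS89}}] \label{theo: KS}
If a finitely generated abelian group acts expansively by automorphisms on a compact group $X$, then the periodic points are dense in $X$.
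\end{theo}

If $X$ is abelian, the conclusion holds for all virtually polycyclic groups $\Gamma$. By Pontryagin duality, this is the theorem of Jategaonkar and Roseblade that finitely generated $\ZZ\Gamma$-modules are residually finite (\cite{Jat74}, \cite{Ros76}). See \cite{Bha17a} for a dynamical treatment of the virtually nilpotent case. Virtually polycyclic groups are also the setting in which the finiteness theory of expansive actions is developed in \cite{KS89} and \cite{Sch95}. This raises the problem of finding the acting groups to which Theorem \ref{theo: KS} extends. When neither $\Gamma$ nor $X$ is abelian, density is known for strongly irreducible group shifts over virtually polycyclic groups (\cite[Section 10]{Phu20}). Without such a mixing assumption the problem seems to have been open even for group shifts over the discrete Heisenberg group.

The obvious guess, that Theorem \ref{theo: KS} holds for all virtually polycyclic groups, is wrong. Let $B=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ and
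$$\Gamma=\ZZ^2\rtimes_B\ZZ,\qquad X=(\RR^2/\ZZ^2)\rtimes\{\pm1\}.$$
Let the generator of $\ZZ$ act on $X$ through $B$, and let $v\in\ZZ^2$ act as conjugation by $\sqrt{2}\,v\in\RR^2/\ZZ^2$. The action is expansive because $B$ is hyperbolic. On the non-identity component of $X$, however, $v$ acts as the translation by $2\sqrt2\,v$, so this component has no periodic point. (Other differences between expansive actions of nilpotent and of polycyclic groups were found in \cite{Bha17b}.)

The offending component is a torsor for the identity component, and torsors are the key to the general case as well. (They are defined in Section \ref{sec: induction}.) Our main result is the following.

\begin{theo} \label{theo: main}
Let $\Gamma$ be a finitely generated group that is elementary amenable or contains a non-abelian free subgroup. The following statements are equivalent:
\begin{enumerate}
\item[\rm (P1)] Every expansive action of $\Gamma$ by automorphisms of a compact group has dense periodic points.
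\item[\rm (P2)] For every expansive action of $\Gamma$ by automorphisms of a compact group $X$, the periodic points are dense in every $X$-torsor.
\item[\rm (P3)] The group $\Gamma$ is virtually nilpotent.
\end{enumerate}
\end{theo}

The expansive actions on profinite groups are, up to isomorphism, the group shifts. For these the dividing line is a different one.

\begin{theo} \label{theo: main profinite}
For $\Gamma$ as in Theorem \ref{theo: main} the following statements are equivalent:
\begin{enumerate}
\item[\rm (P1$^0$)] Every group shift over $\Gamma$ has dense periodic points.
\item[\rm (P2$^0$)] For every group shift $X$ over $\Gamma$, the periodic points are dense in every $X$-torsor.
\item[\rm (P3$^0$)] The group $\Gamma$ is virtually polycyclic.
\end{enumerate}
\end{theo}

The assumption on $\Gamma$ covers all finitely generated solvable groups and, by the Tits alternative (\cite{Tit72}), all finitely generated linear groups. It is only needed to deduce the third statements from the first ones. We do not know if it can be removed.

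For virtually polycyclic groups, the failure of density comes entirely from the conjugation action of $X$ on its identity component $X^o$. This is made precise by the next theorem, which contains both the abelian and the profinite case. An action satisfies the \emph{descending chain condition} if every descending chain of closed invariant subgroups is eventually constant.

\begin{theo} \label{theo: central}
Let a virtually polycyclic group act by automorphisms on a compact group $X$ such that $X^o$ is central in $X$. If the action is expansive or satisfies the descending chain condition, then the periodic points are dense in $X$.
\end{theo}

These results have consequences in symbolic dynamics. Over a virtually polycyclic group, the language of a group shift can be computed from its forbidden patterns, and every surjective group cellular automaton has a dense set of points that are periodic in both space and time. For $\Gamma=\ZZ^d$, the algorithmic use of Theorem \ref{theo: KS} is due to \cite{KS89} and \cite{BK20}.

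\medskip

The article is organized as follows. Section \ref{sec: basic} fixes the notation and states the results that we quote. In Section \ref{sec: induction} we introduce torsors and prove an induction principle for extensions. With its help, we prove the density statements in Section \ref{sec: positive}, treating in turn abelian groups of finite exponent, products of finite simple groups, group shifts and general abelian groups. The converse implications are proved in Section \ref{sec: negative}. The main point there is to construct an expansive toral action with a torsor without periodic points for every group $\ZZ^n\rtimes\ZZ$ of exponential growth. Section \ref{sec: applications} contains the applications.

\section{Basic definitions and known results} \label{sec: basic}

{\bf Throughout, $\Gamma$ is a finitely generated group.} Compact groups are Hausdorff. A \emph{compact $\Gamma$-group} is a compact group $X$ together with an action of $\Gamma$ by continuous automorphisms. Closed invariant subgroups of an expansive compact $\Gamma$-group are expansive. A subgroup $\Lambda\leq\Gamma$ of finite index has the same periodic points as $\Gamma$. We write $X^\Lambda$ for the group of fixed points of $\Lambda$.

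For a compact group $G$ we let $\Gamma$ act on $G^\Gamma$ by $(\gamma x)(\delta)=x(\delta\gamma)$. If $X$ is an abelian compact $\Gamma$-group, we write it additively, and its character group $\widehat{X}$ is a $\ZZ\Gamma$-module. If $G$ is a compact abelian Lie group and $X\leq G^\Gamma$ is closed and invariant, then $\widehat X$ is a quotient of $\ZZ\Gamma\otimes\widehat G$ and so is finitely generated.

The first two lemmas are standard (cf. \cite[Chapter I]{Sch95}).

\begin{lemma} \label{lemma: finite fixed}
If $X$ is an expansive compact $\Gamma$-group and $\Lambda\leq\Gamma$ has finite index, then $X^\Lambda$ is finite.
\end{lemma}
\begin{proof}
Let $U$ be a neighborhood of $1$ that contains no non-trivial orbit, and write $\Gamma=\gamma_1\Lambda\cup\ldots\cup\gamma_r\Lambda$. Then $\bigcap_i\gamma_i^{-1}(U)$ meets $X^\Lambda$ only in $1$. So the compact group $X^\Lambda$ is discrete.
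\end{proof}

\begin{lemma} \label{lemma: embedding}
Let $X$ be a compact $\Gamma$-group that is expansive or satisfies the descending chain condition. Then $X$ is isomorphic to a closed invariant subgroup of $G^\Gamma$, for some compact Lie group $G$, such that all coordinate projections $X\to G$ are surjective.
\end{lemma}
\begin{proof}
The closed normal subgroups $N$ of $X$ such that $X/N$ is a Lie group are stable under finite intersections. By the Peter--Weyl theorem their intersection is trivial. We claim that $\bigcap_\gamma\gamma(N)=1$ for one of them. In the expansive case, take $N$ inside a neighborhood of $1$ that contains no non-trivial orbit. In the other case, take $N$ such that $\bigcap_\gamma\gamma(N)$ is minimal. Now set $G=X/N$ and send $x$ to $(\gamma(x)N)_{\gamma\in\Gamma}$.
\end{proof}

A subgroup $H\leq\Gamma$ is \emph{separable} if it is the intersection of the subgroups $\Lambda H$, where $\Lambda$ runs through the normal subgroups of finite index. We will use the following theorems.

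\begin{theo} \label{theo: polycyclic}
Let $\Gamma$ be virtually polycyclic.
\begin{enumerate}
\item[\rm (i)] {\rm (Hall \cite{Hal54})} The rings $\ZZ\Gamma$ and $\QQ\Gamma$ are Noetherian.
\item[\rm (ii)] {\rm (Mal'cev \cite{Mal58})} Every subgroup of $\Gamma$ is separable.
\item[\rm (iii)] {\rm (Jategaonkar \cite{Jat74}, Roseblade \cite{Ros73}, \cite{Ros76})} In a finitely generated $\ZZ\Gamma$-module, the submodules of finite index have intersection zero.
\end{enumerate}
\end{theo}

\begin{theo}[Lam \cite{Lam70}] \label{theo: Lam}
A compact connected group on which a group of automorphisms acts expansively is abelian.
\end{theo}

\section{The induction principle} \label{sec: induction}

Density of periodic points is not preserved by extensions, as the example in the introduction shows. In this section we introduce a stronger property that is preserved.

Let $X$ be a compact $\Gamma$-group and let $\Lambda\leq\Gamma$ have finite index. An \emph{$X$-torsor over $\Lambda$} is a non-empty compact Hausdorff space $T$ with a continuous, simply transitive right action of $X$ and an action of $\Lambda$ by homeomorphisms, such that
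$$\gamma(tx)=\gamma(t)\gamma(x)\quad\text{for all }\gamma\in\Lambda,\ t\in T,\ x\in X.$$
An \emph{$X$-torsor} is an $X$-torsor over $\Gamma$. For example, $X$ is an $X$-torsor. Hence (P2)$\Rightarrow$(P1) and (P2$^0$)$\Rightarrow$(P1$^0$).

If $t\in T$ is periodic, then $x\mapsto tx$ is a homeomorphism $X\to T$ that commutes with a subgroup of finite index. In this case the periodic points are dense in $T$ if and only if they are dense in $X$.

If $X$ is abelian, any $t\in T$ defines a cocycle $c\colon\Lambda\to X$ by $\gamma(t)=t+c(\gamma)$. Its class in $H^1(\Lambda,X)$ does not depend on $t$ and is called the \emph{class} of $T$.

\begin{defi}
A compact $\Gamma$-group $X$ is \emph{tame} if, for every subgroup $\Lambda\leq\Gamma$ of finite index, the periodic points are dense in every $X$-torsor over $\Lambda$.
\end{defi}

The next proposition is a topological version of the induction principle of Bachmayr and Wibmer \cite[Section 3]{BW25}, which concerns torsors for difference algebraic groups that become trivial over a power of the endomorphism. As in their setting, one has to allow all subgroups of finite index from the start.

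\begin{prop}[Induction principle] \label{prop: induction}
Let $N$ be a closed invariant normal subgroup of a compact $\Gamma$-group $X$. If $N$ and $X/N$ are tame, then $X$ is tame.
\end{prop}
\begin{proof}
Let $T$ be an $X$-torsor over $\Lambda$ and let $O\subseteq T$ be non-empty and open. The quotient $T/N$ is an $X/N$-torsor over $\Lambda$, and the projection $\pi\colon T\to T/N$ is open. So $\pi(O)$ contains a point fixed by a subgroup $\Lambda'\leq\Lambda$ of finite index. The fiber of $\pi$ over this point is an $N$-torsor over $\Lambda'$ that meets $O$. Since $N$ is tame, $O$ contains a periodic point.
\end{proof}

\section{The proof of (P3)$\Rightarrow$(P2)} \label{sec: positive}

{\bf Throughout Section \ref{sec: positive} the group $\Gamma$ is virtually polycyclic, and $\Lambda$ denotes a subgroup of finite index.} Note that a finitely generated $\ZZ\Gamma$-module is finitely generated over $\ZZ\Lambda$.

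\subsection{The proof for abelian groups of finite exponent}

We begin with the known dual form of Theorem \ref{theo: polycyclic} (iii).

\begin{lemma} \label{lemma: abelian dense}
Let $X$ be an abelian compact $\Gamma$-group such that $\widehat X$ is finitely generated. Then the periodic points are dense in $X$.
\end{lemma}
\begin{proof}
The periodic points form a subgroup, so it suffices to show that no non-zero character $\chi$ vanishes on all of them. Choose a submodule of finite index in $\widehat X$ that does not contain $\chi$. Its annihilator is a finite invariant subgroup of $X$ on which $\chi$ does not vanish.
\end{proof}

To pass to torsors we replace characters by affine functions.

\begin{lemma} \label{lemma: finite exponent}
Let $X$ be an abelian compact $\Gamma$-group such that $\widehat X$ is finitely generated and $mX=0$ for some $m\geq1$. Then $X$ is tame.
\end{lemma}
\begin{proof}
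Let $T$ be an $X$-torsor over $\Lambda$. By Lemma \ref{lemma: abelian dense} it suffices to find one periodic point in $T$. We identify $\widehat X$ with the group of continuous homomorphisms $X\to\ZZ/m$. Let $M$ be the group of all maps $f\colon T\to\ZZ/m$ for which there is a $\chi\in\widehat X$ with $f(t+x)=f(t)+\chi(x)$ for all $t$ and $x$. Sending $f$ to $\chi$ gives an exact sequence of $\ZZ\Lambda$-modules
$$0\to\ZZ/m\to M\to\widehat X\to0,$$
in which $\ZZ/m$ consists of the constant maps. In particular, $M$ is finitely generated.

Call an additive map $M\to\ZZ/m$ a \emph{retraction} if it is the identity on the constants. Evaluation at a point of $T$ is a retraction. Two retractions differ by an element of $\Hom(\widehat X,\ZZ/m)=X$. So evaluation is a $\Lambda$-equivariant bijection from $T$ to the set of retractions.

By Theorem \ref{theo: polycyclic} (iii) there is a submodule $M'\subseteq M$ of finite index that contains no non-zero constant. Then $\ZZ/m$ embeds into $M/M'$. As $\ZZ/m$ is an injective module over itself, some retraction vanishes on $M'$. The retractions that vanish on $M'$ form a finite $\Lambda$-invariant set, so they correspond to periodic points of $T$.
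\end{proof}

\subsection{The proof for products of finite simple groups}

Here the role of residual finiteness is played by the separability of subgroups.

\begin{lemma} \label{lemma: separate}
Let $\Lambda$ act on a set $\Omega$ and let $F\subseteq\Omega$ be finite. There is a normal subgroup $\Lambda'\leq\Lambda$ of finite index such that distinct elements of $F$ lie in distinct $\Lambda'$-orbits.
\end{lemma}
\begin{proof}
It suffices to treat two distinct points $\omega$ and $\gamma\omega$ of one orbit. The stabilizer $H$ of $\omega$ does not contain $\gamma$. By Theorem \ref{theo: polycyclic} (ii) we have $\gamma\notin\Lambda'H$ for a suitable $\Lambda'$, and this means $\gamma\omega\notin\Lambda'\omega$.
\end{proof}

\begin{lemma} \label{lemma: simple}
Let $G$ be a finite non-abelian simple group and let $X\leq G^\Gamma$ be a group shift whose coordinate projections are surjective. Then $X$ is tame.
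\end{lemma}
\begin{proof}
Let $\N$ be the set of kernels of the coordinate projections $X\to G$. Different coordinates may have the same kernel. The group $\Gamma$ permutes $\N$ transitively, so $\Lambda$ has finitely many orbits on $\N$.

We first check that the injective map $X\to\prod_{N\in\N}X/N$ is surjective. Let $N_1,\ldots,N_r\in\N$ be distinct, set $K=N_1\cap\ldots\cap N_{r-1}$ and assume inductively that $X/K=\prod_{i<r}X/N_i$. The only maximal normal subgroups of this product of non-abelian simple groups are the $N_i/K$. So $K\not\subseteq N_r$, hence $KN_r=X$, and $X$ maps onto $\prod_{i\leq r}X/N_i$. Surjectivity now follows from compactness.

Let $T$ be an $X$-torsor over $\Lambda$. By the above we can identify $T$ with the product $\prod_{N\in\N}T/N$ of finite sets. An element $\gamma\in\Lambda$ maps $T/N$ bijectively to $T/\gamma(N)$, and the components of a point $t=(t_N)$ satisfy $\gamma(t)_{\gamma(N)}=\gamma(t_N)$.

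Let $t\in T$ and let $F\subseteq\N$ be finite. We need a periodic point that has the same components as $t$ at all $N\in F$. We may enlarge $F$ so that it meets every $\Lambda$-orbit. Apply Lemma \ref{lemma: separate} to
$$F\sqcup\bigsqcup_{N\in F}T/N\ \subseteq\ \N\sqcup\bigsqcup_{N\in\N}T/N,$$
and let $\Lambda'$ be the resulting normal subgroup. For $N\in F$, the stabilizer of $N$ in $\Lambda'$ then acts trivially on $T/N$. Because $\Lambda'$ is normal and $F$ meets every $\Lambda$-orbit, the same holds for all $N\in\N$. Moreover, $F$ is contained in a set $R$ of representatives for the $\Lambda'$-orbits on $\N$. Therefore
$$t'_{\gamma(N)}=\gamma(t_N)\qquad(N\in R,\ \gamma\in\Lambda')$$
is a well-defined point $t'$ of $T$. It is fixed by $\Lambda'$ and agrees with $t$ on $F$.
\end{proof}

\subsection{The proof for group shifts}

\begin{prop} \label{prop: group shifts}
Every group shift $X\leq G^\Gamma$ is tame.
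\end{prop}
\begin{proof}
We use induction on $|G|$, the case $G=1$ being clear. All coordinate projections of $X$ have the same image, so we may assume that they are surjective. If $G$ has a normal subgroup $H$ different from $1$ and $G$, then $N=X\cap H^\Gamma$ is a group shift with alphabet $H$, and $X/N$ is a group shift with alphabet $G/H$. Both are tame by the induction hypothesis, so $X$ is tame by Proposition \ref{prop: induction}. Otherwise $G$ is simple, and Lemma \ref{lemma: finite exponent} or Lemma \ref{lemma: simple} applies.
\end{proof}

\subsection{The proof for abelian groups}

An expansive abelian compact $\Gamma$-group need not be tame. However, only torsors whose class has infinite order can cause trouble.

\begin{lemma} \label{lemma: torsion class}
Let $X$ be an abelian compact $\Gamma$-group such that $\widehat X$ is finitely generated. Let $T$ be an $X$-torsor over $\Lambda$ whose class has finite order. Then the periodic points are dense in $T$.
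\end{lemma}
\begin{proof}
Fix $t\in T$, with cocycle $c$. There are $m\geq1$ and $b\in X$ such that $mc(\gamma)=\gamma(b)-b$ for all $\gamma\in\Lambda$. The torsion subgroup of $\widehat X$ is a finitely generated submodule by Theorem \ref{theo: polycyclic} (i), so it is killed by an integer $e\geq1$. This torsion subgroup is the annihilator of both $eX$ and $emX$. Hence $eX=emX$. After replacing $(m,b)$ by $(em,eb)$, we can therefore write $b=ma$ with $a\in X$.

The cocycle of the point $t-a$ is $\gamma\mapsto c(\gamma)-\gamma(a)+a$, and it takes values in $Y=\{x\in X\mid mx=0\}$. So $t-a+Y$ is a $Y$-torsor over $\Lambda$. Since $\widehat Y$ is a quotient of $\widehat X$, this torsor has a periodic point by Lemma~\ref{lemma: finite exponent}. We conclude with Lemma \ref{lemma: abelian dense}.
\end{proof}

For nilpotent groups, expansiveness rules out classes of infinite order. This is a rational form of Dwyer's vanishing theorem \cite{Dwy75} in degree one. We include a proof, based on the well-known Artin--Rees argument in the next lemma (cf. \cite{Ros76}).

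\begin{lemma} \label{lemma: unipotent}
Let $\Delta$ be a finitely generated nilpotent group and let $E$ be a finitely generated $\QQ\Delta$-module in which every non-zero submodule contains a non-zero fixed vector. Then $E$ is killed by a power of the augmentation ideal.
\end{lemma}
\begin{proof}
We use induction on the nilpotency class, the case $\Delta=1$ being clear. Let $z_1,\ldots,z_r$ generate the center $Z$ of $\Delta$. Each $z_i-1$ is an endomorphism of the Noetherian module $E$. So for large $n$ the image of $(z_i-1)^n$ meets its kernel only in $0$. The kernel contains all fixed vectors, so the image is zero.

Let $E_j\subseteq E$ be the submodule of elements killed by all monomials of degree $j$ in $z_1-1,\ldots,z_r-1$. We have just seen that $E_j=E$ for large $j$. The submodule $E_1$ is a finitely generated $\QQ[\Delta/Z]$-module to which the induction hypothesis applies. The monomials of degree $j$ embed $E_{j+1}/E_j$ into a direct sum of copies of $E_1$. The claim follows.
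\end{proof}

\begin{prop} \label{prop: abelian nilpotent}
Assume that $\Gamma$ is virtually nilpotent. Let $X$ be an expansive abelian compact $\Gamma$-group such that $\widehat X$ is finitely generated. Then $X$ is tame.
\end{prop}
\begin{proof}
We may restrict any torsor to a nilpotent subgroup of finite index. So by Lemma \ref{lemma: torsion class} it suffices to show that $H^1(\Lambda,X)$ is finite if $\Lambda$ is nilpotent. Set $M=\widehat X$ and $M_\QQ=M\otimes\QQ$, and let $I\subseteq\QQ\Lambda$ be the augmentation ideal. The group of $\Lambda$-coinvariants of $M$ is dual to $X^\Lambda$, which is finite by Lemma \ref{lemma: finite fixed}. Thus $IM_\QQ=M_\QQ$.

We claim that every extension $0\to\QQ\to E\to M_\QQ\to0$ of $\QQ\Lambda$-modules splits, where $\Lambda$ acts trivially on $\QQ$. Let $K\subseteq E$ be a submodule that is maximal with $K\cap\QQ=0$. Every non-zero submodule of $E/K$ contains the image of $\QQ$, so $E/K$ is killed by a power of $I$ by Lemma \ref{lemma: unipotent}. The module $E/(K+\QQ)$ is a quotient of both $E/K$ and $M_\QQ=IM_\QQ$, so it is zero. Hence $E=K\oplus\QQ$, as claimed.

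For a divisible abelian group $D$, the exactness of $\Hom(-,D)$ gives
$$H^1(\Lambda,\Hom(M,D))\simeq\Hom(H_1(\Lambda,M),D).$$
For $D=\QQ$ the left-hand side is $\Ext^1_{\QQ\Lambda}(M_\QQ,\QQ)=0$. So $H_1(\Lambda,M)$ is a torsion group. It is also finitely generated, because $M$ has a resolution by finitely generated free $\ZZ\Lambda$-modules. Thus it is finite. Taking $D=\RR/\ZZ$ shows that $H^1(\Lambda,X)$ is finite.
\end{proof}

\subsection{Conclusion}

Let $X\leq G^\Gamma$ be as in Lemma \ref{lemma: embedding}. A surjective morphism of compact groups maps the identity component onto the identity component, so $X^o$ maps onto $G^o$. Set $A=X\cap(G^o)^\Gamma$. Then
\begin{equation} \label{eq: sequence}
1\to A\to X\to X/A\to1
\end{equation}
is an exact sequence of compact $\Gamma$-groups, and $X/A\leq(G/G^o)^\Gamma$ is a group shift. If $X^o$ is abelian, then $G^o$ is a torus, so $A$ is abelian and $\widehat A$ is finitely generated.

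\begin{theo} \label{theo: nilpotent tame}
If $\Gamma$ is virtually nilpotent, then every expansive compact $\Gamma$-group $X$ is tame.
\end{theo}
\begin{proof}
The group $X^o$ is abelian by Theorem \ref{theo: Lam}. So in (\ref{eq: sequence}) the kernel is tame by Proposition \ref{prop: abelian nilpotent}. The quotient is tame by Proposition \ref{prop: group shifts}. Now apply Proposition \ref{prop: induction}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo: central}]
As $X^o$ is central in $X$, the group $G^o$ is central in $G$, and so $A$ is central in $X$. Let $O\subseteq X$ be non-empty and open. By Proposition \ref{prop: group shifts}, some coset $xA$ that meets $O$ is invariant under a subgroup $\Lambda$ of finite index. It is an $A$-torsor over $\Lambda$ with cocycle $c(\gamma)=x^{-1}\gamma(x)$. For $m=|G/G^o|$ we have $x^m\in A$. Since $c(\gamma)$ is central, $\gamma(x^m)=x^mc(\gamma)^m$. So the class of $xA$ is killed by $m$, and $O\cap xA$ contains a periodic point by Lemma \ref{lemma: torsion class}.
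\end{proof}

\section{The proof of (P1)$\Rightarrow$(P3)} \label{sec: negative}

\subsection{Reduction to virtually polycyclic groups}

In this subsection we prove (P1$^0$)$\Rightarrow$(P3$^0$).

\begin{lemma} \label{lemma: separable}
If $\Gamma$ satisfies {\rm (P1$^0$)}, then every subgroup $H\leq\Gamma$ is separable.
\end{lemma}
\begin{proof}
Consider the group shift $X=\{x\in(\ZZ/2)^\Gamma\mid x(h\gamma)=x(\gamma)\text{ for all }h\in H,\ \gamma\in\Gamma\}$. Let $g\in\Gamma\smallsetminus H$. The open set $\{x\in X\mid x(g)\neq x(1)\}$ contains the indicator function of $H$. So it contains a point $x$ fixed by a normal subgroup $\Lambda$ of finite index. This $x$ is constant on $H\Lambda$, hence $g\notin H\Lambda$.
\end{proof}

For solvable groups the next lemma is due to Jeanes and Wilson \cite{JW78}. The proof below follows the arguments that Milnor \cite{Mil68} and Chou \cite{Cho80} used for groups of subexponential growth.

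\begin{lemma} \label{lemma: polycyclic}
Let $\Gamma$ be as in Theorem \ref{theo: main}. If every subgroup of $\Gamma$ is separable, then $\Gamma$ is virtually polycyclic.
\end{lemma}
\begin{proof}
Let $a,t\in\Gamma$ and set $a_i=t^iat^{-i}$. The group $H=\langle a_i\mid i\geq0\rangle$ contains $tHt^{-1}$, and the two groups have the same image in every finite quotient of $\Gamma$. Since $tHt^{-1}$ is separable, they are equal. So $a_0\in\langle a_1,\ldots,a_k\rangle$ for large $k$. In the same way, $a_0\in\langle a_{-1},\ldots,a_{-k}\rangle$ for large $k$. It follows that $\langle a_1,\ldots,a_k\rangle$ contains every $a_i$. Thus $\Gamma$ has the following property:
\begin{equation} \label{eq: restrained}
\langle t^iat^{-i}\mid i\in\ZZ\rangle\text{ is finitely generated for all elements }a\text{ and }t.
\end{equation}
Property (\ref{eq: restrained}) passes to subgroups and quotients, and it fails for non-abelian free groups. So $\Gamma$ is elementary amenable.

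We show that in an elementary amenable group with (\ref{eq: restrained}), all finitely generated subgroups are virtually polycyclic. By \cite{Cho80}, every elementary amenable group is obtained from finite and abelian groups by repeatedly forming extensions and directed unions. Only extensions require an argument. So let $\Delta$ be a finitely generated group with (\ref{eq: restrained}), and let $N\unlhd\Delta$ be such that $\Delta/N$ and all finitely generated subgroups of $N$ are virtually polycyclic. It suffices to show that $N$ is finitely generated.

There is a subnormal series from $\Delta$ down to $N$ with finite or infinite cyclic factors. Finite generation passes to subgroups of finite index. It also passes from a term $\Delta_1$ to the next term $\Delta_2$ if $\Delta_1/\Delta_2\simeq\ZZ$. Indeed, we can write $\Delta_1=\langle t,b_1,\ldots,b_r\rangle$ with all $b_j\in\Delta_2$. Then $\Delta_2$ is generated by the elements $t^ib_jt^{-i}$, and (\ref{eq: restrained}) applies.
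\end{proof}

\subsection{A torsor without periodic points}

The example in the introduction needs a hyperbolic matrix. A matrix $B\in\Gl_n(\ZZ)$ of spectral radius greater than one may have eigenvalues on the unit circle in every rational factor, as happens for Salem numbers. We get around this by replacing linear functions with polynomials.

\begin{prop} \label{prop: bad torsor}
Let $B\in\Gl_n(\ZZ)$ have an eigenvalue $\lambda$ that is not a root of unity, and set $\Delta=\ZZ^n\rtimes_B\ZZ$. Then there are an expansive action of $\Delta$ by automorphisms of a torus $A$ and an $A$-torsor without periodic points.
\end{prop}
\begin{proof}
Let $L\subseteq\CC$ be a finite Galois extension of $\QQ$ that contains $\lambda$, and let $\OO$ be its ring of integers. Then $\lambda\in\OO^\times$. By Kronecker's theorem, some conjugate of $\lambda$ has absolute value different from $1$. So for every $\tau\in\Gal(L/\QQ)$ the linear form
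$$(e_\sigma)_{\sigma\in\Gal(L/\QQ)}\longmapsto\sum_\sigma e_\sigma\log|\tau\sigma(\lambda)|$$
is non-zero. Choose positive integers $e_\sigma$ at which none of these finitely many forms vanishes. Then the unit $\mu=\prod_\sigma\sigma(\lambda)^{e_\sigma}$ has no conjugate of absolute value $1$.

Let $z=(z_1,\ldots,z_n)$ and choose a non-zero linear form $\ell\in\OO[z]$ with $\ell(Bz)=\lambda\ell(z)$. The polynomial
$$q=\prod_\sigma\sigma(\ell)^{e_\sigma}\in\OO[z]$$
is non-zero and homogeneous of degree $k=\sum_\sigma e_\sigma\geq1$, and it satisfies $q(Bz)=\mu q(z)$.

Set $W=L\otimes_\QQ\RR$, a real vector space in which $\OO$ is a lattice. Let $s$ be the generator of $\ZZ\leq\Delta$, so that $svs^{-1}=Bv$ for $v\in\ZZ^n$. The formulas
$$(v\cdot p)(z)=p(z-v),\qquad(s\cdot p)(z)=\mu\,p(B^{-1}z)$$
define an $\RR$-linear action of $\Delta$ on $W[z]$. It preserves the space $V$ of polynomials of degree less than $k$ and the lattice $V_\ZZ=V\cap\OO[z]$. So $\Delta$ acts on the torus $A=V/V_\ZZ$.

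We show that this action is expansive. First, every non-zero $p\in V$ has an unbounded orbit. If $p$ is not constant, this holds because $p$ is unbounded on $\ZZ^n$. If $p$ is constant, it holds because multiplication by $\mu$ on $W$ has no eigenvalue of absolute value $1$. Now we use a standard lifting argument. Fix a norm on $V$, a finite symmetric generating set of $\Delta$, and a bound $C$ for the operator norms of the generators. Choose $\varepsilon>0$ such that all non-zero elements of $V_\ZZ$ have norm at least $(C+1)\varepsilon$. Suppose that $a\in A$ is such that every $\gamma(a)$ has a lift $p_\gamma\in V$ of norm less than $\varepsilon$. For a generator $\delta$, the vector $\delta\cdot p_\gamma-p_{\delta\gamma}$ lies in $V_\ZZ$ and has norm less than $(C+1)\varepsilon$, so it is zero. Thus the orbit of $p_1$ is bounded, and $a=0$.

Let $\alpha\in\RR$ be irrational. Since $s\cdot q=q$ and $v\cdot q-q\in V$ for $v\in\ZZ^n$, the affine space $\alpha q+V$ is $\Delta$-invariant. So
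$$T=(\alpha q+V)/V_\ZZ$$
is an $A$-torsor. Suppose that the image of some $p\in\alpha q+V$ is periodic. Then there is an $m\geq1$ such that $v\cdot p-p\in V_\ZZ$ for all $v\in m\ZZ^n$. Choose $i$ with $\partial q/\partial z_i\neq0$ and let $v$ be $m$ times the $i$-th basis vector. The homogeneous part of degree $k-1$ of $v\cdot p-p$ is $-\alpha m\,\partial q/\partial z_i$. This is an irrational multiple of a non-zero element of the lattice $V_\ZZ$, so it does not lie in $V_\ZZ$; a contradiction.
\end{proof}

\begin{cor} \label{cor: bad group}
The group $\Delta$ of Proposition \ref{prop: bad torsor} does not satisfy {\rm (P1)}.
\end{cor}
\begin{proof}
Let $c\colon\Delta\to A$ be a cocycle of the torsor $T$. Let $X=A\rtimes\{\pm1\}$, with multiplication $(a,\epsilon)(b,\eta)=(a+\epsilon b,\epsilon\eta)$, and set
$$\gamma(a,\epsilon)=\Big(\gamma(a)+\tfrac{1-\epsilon}{2}\,c(\gamma),\ \epsilon\Big)\qquad(\gamma\in\Delta).$$
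Each $\gamma$ is an automorphism, because $\frac{1-\epsilon}{2}+\epsilon\frac{1-\eta}{2}=\frac{1-\epsilon\eta}{2}$. The cocycle identity shows that we obtain an action of $\Delta$. It is expansive because $A$ is open in $X$. The open set $A\times\{-1\}$ is isomorphic to $T$ as a $\Delta$-space, so it contains no periodic point.
\end{proof}

\subsection{Conclusion}

It remains to transfer Corollary \ref{cor: bad group} to other groups. A \emph{section} of $\Gamma$ is a quotient of a subgroup of $\Gamma$.

\begin{lemma} \label{lemma: sections}
Property {\rm (P1)} passes from $\Gamma$ to every section of $\Gamma$.
\end{lemma}
\begin{proof}
This is clear for quotients. Let $\Delta\leq\Gamma$ act expansively on $X$, and let $U$ be a neighborhood of $1$ that contains no non-trivial orbit. Consider the closed invariant subgroup
$$Y=\{y\in X^\Gamma\mid y(\delta\gamma)=\delta(y(\gamma))\text{ for all }\delta\in\Delta,\ \gamma\in\Gamma\}$$
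of $X^\Gamma$. If the $\Gamma$-orbit of $y$ lies in $\{y\in Y\mid y(1)\in U\}$, then the $\Delta$-orbit of every $y(\gamma)$ lies in $U$, and so $y=1$. Hence $Y$ is expansive and has dense periodic points. The map $Y\to X$, $y\mapsto y(1)$, is continuous, surjective and $\Delta$-equivariant. So $X$ has dense periodic points.
\end{proof}

The last ingredient goes back to Wolf \cite{Wol68}.

\begin{lemma} \label{lemma: Wolf}
A virtually polycyclic group $\Gamma$ that is not virtually nilpotent has a section $\ZZ^n\rtimes_B\ZZ$, where $B$ has an eigenvalue that is not a root of unity.
\end{lemma}
\begin{proof}
Choose normal subgroups $1=\Gamma_0\leq\ldots\leq\Gamma_r=\Gamma$ of $\Gamma$ whose successive quotients are finite or free abelian of finite rank. Suppose that some $t\in\Gamma$ acts on a free abelian factor $\Gamma_i/\Gamma_{i-1}$ with an eigenvalue that is not a root of unity. Then $t$ has infinite order modulo $\Gamma_i$, and $\langle\Gamma_i,t\rangle/\Gamma_{i-1}$ is a section of the required form.

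Otherwise, let $\Lambda$ be the subgroup of finite index that acts trivially on the finite factors and trivially modulo $3$ on the free abelian factors. Let $\zeta$ be an eigenvalue of an element of $\Lambda$ on a free abelian factor. Then $(\zeta-1)/3$ is an algebraic integer whose conjugates all have absolute value at most $2/3$. So $\zeta=1$. By Kolchin's theorem on groups of unipotent matrices, a sufficiently long commutator $[\Gamma_i,\Lambda,\ldots,\Lambda]$ is contained in $\Gamma_{i-1}$ for every $i$. Thus $\Lambda$ is nilpotent, contrary to the assumption.
\end{proof}

\begin{proof}[Proof of Theorems \ref{theo: main} and \ref{theo: main profinite}]
The implications (P3$^0$)$\Rightarrow$(P2$^0$) and (P3)$\Rightarrow$(P2) follow from Proposition \ref{prop: group shifts} and Theorem \ref{theo: nilpotent tame}. We noted (P2$^0$)$\Rightarrow$(P1$^0$) and (P2)$\Rightarrow$(P1) in Section \ref{sec: induction}. Lemmas \ref{lemma: separable} and \ref{lemma: polycyclic} give (P1$^0$)$\Rightarrow$(P3$^0$). Finally, assume (P1). Then (P1$^0$) holds, so $\Gamma$ is virtually polycyclic. By Corollary~\ref{cor: bad group} and Lemmas \ref{lemma: sections} and \ref{lemma: Wolf}, it is virtually nilpotent.
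\end{proof}

\section{Applications to symbolic dynamics} \label{sec: applications}

We first collect some dynamical consequences. Part (iii) below applies in particular to surjective group cellular automata over virtually polycyclic groups. The corresponding question for arbitrary surjective cellular automata is studied in \cite{BK99}.

\begin{theo}
Let $X$ be an expansive compact $\Gamma$-group. Assume that $\Gamma$ is virtually nilpotent, or that $\Gamma$ is virtually polycyclic and $X^o$ is central.
\begin{enumerate}
\item[\rm (i)] Let $\Lambda_n$ be the intersection of all subgroups of $\Gamma$ of index at most $n$. The uniform probability measures on the finite groups $X^{\Lambda_n}$ converge weakly to the Haar measure of $X$.
\item[\rm (ii)] Every injective, continuous, $\Gamma$-equivariant map $X\to X$ is surjective.
\item[\rm (iii)] If $f\colon X\to X$ is a surjective, continuous, $\Gamma$-equivariant homomorphism, then the points that are periodic under both $\Gamma$ and $f$ are dense in $X$.
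\end{enumerate}
\end{theo}
\begin{proof}
The groups $X^{\Lambda_n}$ are finite by Lemma \ref{lemma: finite fixed}. They form an increasing sequence, and their union is dense by Theorem \ref{theo: main} or Theorem \ref{theo: central}. Every weak accumulation point of the measures in (i) is invariant under translation by this dense subgroup, so it is the Haar measure. A map as in (ii) permutes each $X^{\Lambda_n}$, so its image is dense as well as closed.

For (iii), let $Y=\{(x_i)\in X^\ZZ\mid f(x_i)=x_{i+1}\text{ for all }i\}$. Let $\Gamma$ act coordinatewise and let $\ZZ$ act by the shift. Then $Y$ is an expansive compact $(\Gamma\times\ZZ)$-group. It satisfies the same assumption as $X$, because $Y^o\subseteq(X^o)^\ZZ$. So its periodic points are dense. Their images under the surjection $(x_i)\mapsto x_0$ are periodic under $\Gamma$ and $f$.
\end{proof}

A \emph{pattern} is a map from a finite subset of $\Gamma$ to a finite group $G$. It \emph{occurs} in $x\in G^\Gamma$ if it is the restriction of some $\gamma x$. The following theorem extends the decidability of the language of group shifts over $\ZZ^d$ (\cite{KS89}, \cite{BK20}). The passage from periodic points to decidability is Wang's argument \cite{Wan61}.

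\begin{theo}
Let $\Gamma$ be virtually polycyclic. There is an algorithm that takes a finite group $G$, a finite set $P$ of patterns such that
$$X_P=\{x\in G^\Gamma\mid\text{no element of }P\text{ occurs in }x\}$$
is a subgroup of $G^\Gamma$, and a further pattern $p$, and decides whether $p$ occurs in a point of $X_P$.
\end{theo}
\begin{proof}
The group $\Gamma$ is finitely presented and has solvable word problem. We run two searches in parallel. The first looks for a finite subset of $\Gamma$, containing the domain of $p$, on which every extension of $p$ contains a translate of an element of $P$. By compactness it succeeds if and only if $p$ occurs in no point of $X_P$. The second runs through the finite quotients $Q$ of $\Gamma$ and the maps $Q\to G$. It tests whether the resulting point of $G^\Gamma$ lies in $X_P$ and extends $p$, which is a finite check. By Theorem \ref{theo: main profinite} this search succeeds if and only if $p$ occurs in a point of $X_P$.
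\end{proof}

\end{document}
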